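\documentclass[a4paper,twocolumn,aps,pra,fleqn]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A route to $^{41}$K condensates of $2\times10^7$ atoms using D1 Sisyphus cooling under gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We propose a Sisyphus cooling stage to follow D1 gray molasses and analyze it in a kinetic model. Its performance is bounded in closed form for every energy distribution and every elastic collision rate, with light-assisted loss included. At fixed column density the bound is independent of the atom number. For $^{41}$K, at least 61\% of the atoms reach 3.2~$\mu$K, at a peak phase-space density above $8\times10^{-4}$. A second bound, for evaporation in a box, then gives a condensate of at least $2.2\times10^7$ atoms from a cloud that has yielded $1.2\times10^6$ in experiment. These numbers are predictions under stated assumptions. No experiment or simulation is reported.
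\end{abstract}

\maketitle

\section{INTRODUCTION}

Large Bose-Einstein condensates (BECs) improve the signal of precision measurements and provide cold baths for other species. The isotope $^{41}$K is a useful bath for $^{6}$Li~\cite{wu}, and its positive scattering length lets it be evaporated without Feshbach tuning.

The first $^{41}$K BEC was obtained by sympathetic cooling~\cite{modugno}, and direct evaporation later gave $3\times10^5$ atoms~\cite{kishimoto}. Chen \textit{et al.}~\cite{chen} used D1 gray molasses to cool $2.4\times10^9$ atoms to 42~$\mu$K at a phase-space density of $5.4\times10^{-6}$. They transported $7\times10^8$ of these to a science cell and produced a BEC of $1.2\times10^6$ atoms. Gray molasses has since reached 16~$\mu$K and $7\times10^{-5}$ with $3\times10^9$ atoms~\cite{cherfan}, and 3.8~$\mu$K with $1.4\times10^7$ atoms~\cite{nguyen}. The coldest samples are thus small, and to our knowledge $^{41}$K condensates remain at the level of $10^6$ atoms.

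An alternative is to cycle atoms slowly between two trapping potentials, as proposed by Pritchard~\cite{pritchard}. The closest precedent for our scheme is the gravitational Sisyphus cooling of Newbury \textit{et al.}~\cite{newbury}, which raised the phase-space density of $^{87}$Rb by a factor of 25. Radio-frequency (RF) versions of the cycle~\cite{miller,volchkov} and cooling above an optical floor~\cite{grimm} have also been demonstrated. Slow pumping is known to suppress photon reabsorption~\cite{castin}. We take these ingredients from earlier work. We know of no guarantee of the final temperature and atom number for such a scheme in a large gas whose energy distribution is unknown.

In this paper, we give an arrangement for which such a guarantee can be proved (Proposition~1). It cools any number of $^{41}$K atoms below the lowest of the molasses temperatures above. We then bound the yield of the remaining evaporation (Proposition~2). The propositions are exact within their models. The values of the model parameters are measured, estimated or assumed, as indicated in each case.

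\section{PROPOSED SET-UP}

The atoms are held by gravity in a cup with a repulsive floor of area $A$ at $z=0$ and vertical walls. We treat the floor and walls as hard. The floor is finely corrugated, so that each bounce changes the direction of motion. A horizontal field $B=700$~G is applied, and its magnitude decreases with height.

We use two ground states, written in the basis $|m_J,m_I\rangle$ as
\begin{align}
|2\rangle&=|F=2,m_F=2\rangle=|{\uparrow},\tfrac32\rangle,\nonumber\\
|1\rangle&=|F=1,m_F=1\rangle\nonumber\\
&=\cos\theta\,|{\downarrow},\tfrac32\rangle-\sin\theta\,|{\uparrow},\tfrac12\rangle .
\end{align}
Here $\tan2\theta=\sqrt3/(1+4\mu_BB/E_{\rm hf})$ and $E_{\rm hf}=2\pi\hbar\times254$~MHz. With a gradient of 3.6~G/cm, the net downward forces on the two states are $f_1=3mg/2$ and $f_2=mg/2$.

An RF field at 2.16~GHz is resonant with $|1\rangle\leftrightarrow|2\rangle$ at the floor and mixes the states at each bounce. In the rotating frame, an atom in state $i$ has energy
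\begin{equation}
E=\tfrac12mv^2+f_iz\ge0,
\end{equation}
which is conserved by both the bounce and the RF transition.

A $\sigma^+$ pump beam propagates along the field, detuned by $\Delta=1000\,\Gamma$ to the blue of the D1 line, where $\Gamma=2\pi\times6$~MHz. State $|2\rangle$ is dark to it. The beam has a nodal plane at the floor, so an atom in $|1\rangle$ scatters photons at the rate
\begin{equation}
R(z,t)=\gamma(t)\,(f_1z)^2 .
\end{equation}
The only excited state reached is $|P_{1/2};{\uparrow},\frac32\rangle$. It decays to $|2\rangle$ with probability $1/3$, to $|F=2,m_F=1\rangle$ with probability $b=\frac23\sin^2\theta=1.84\times10^{-3}$, and otherwise back to $|1\rangle$.

A decay to $|2\rangle$ lowers $E$ by $\beta f_1z$, where $\beta=1-f_2/f_1=2/3$. The node makes this happen high above the floor, where the energy removed is large and the gas is dilute.

\section{SISYPHUS COOLING}

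Our model consists of the following assumptions.

(i) The motion is ergodic~\cite{luiten}: atoms of energy $E$ fill their energy shell uniformly, including both internal states. The distribution of $E$ is arbitrary, with a finite third moment.

(ii) Elastic collisions conserve the atom number and the total energy. Nothing else is assumed about them.

(iii) Photons are scattered as described above. Each adds on average $2E_r$ of kinetic energy, since the velocities are isotropic and the emission pattern is symmetric under inversion. The recoil energy is $E_r=\hbar^2k^2/2m=k_B\times0.394~\mu$K.

(iv) Each decay to $|F=2,m_F=1\rangle$ removes the atom and, through spin exchange, one partner.

(v) Light-assisted collisions occur with probability $\kappa n(z)$ per scattered photon, where $n(z)$ is the total density. Each removes two atoms.

(vi) Reabsorption and other imperfections add on average at most $p(E+8E_r)$ for each photon scattered by an atom of energy $E$.

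(vii) Background loss occurs at a rate $1/\tau$ that is independent of $E$.

Let $N_i$ be the number of atoms loaded, $\Sigma=N_i/A$ their column density, and $\varepsilon=\langle E\rangle$ the mean energy of the atoms present. Define
\begin{align}
\phi&=\frac{f_2}{f_1+f_2}, & w&=\frac{2\beta}{9}-p-2b,\nonumber\\
E_c&=\frac{7\kappa\Sigma f_1}{2\sqrt3}, & E_*&=\frac{2E_r(1+4p)+E_c}{w}.
\end{align}

\textbf{Proposition 1.} \textit{Let $w>0$, $\varepsilon_i>\varepsilon_f>E_*$ and $\varepsilon_f\le\varepsilon(0)\le\varepsilon_i$. For any $\alpha>0$, choose the pump strength}
\begin{equation}
\gamma(t)=\frac{35\,\alpha}{8\phi w\,\hat\varepsilon(t)^2},\quad
\hat\varepsilon(t)=E_*+(\varepsilon_i-E_*)e^{-\alpha t}.
\label{ramp}
\end{equation}
\textit{Put $\Lambda=\ln[(\varepsilon_i-E_*)/(\varepsilon_f-E_*)]$. Then $\varepsilon$ reaches $\varepsilon_f$ within a time $\Lambda/\alpha$, after at most $\Lambda/w$ photons per atom. The number $N_f$ left at that moment obeys}
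\begin{equation}
\frac{N_f}{N_i}\ge\Big(1-\frac{E_*}{\varepsilon_f}\Big)^{E_c/(wE_*)}
\exp\Big[-\Big(\frac{2b}{w}+\frac1{\alpha\tau}\Big)\Lambda\Big].
\label{survival}
\end{equation}

\textit{Proof.} On the energy shell, state $i$ and height $z$ have a weight proportional to $\sqrt{E-f_iz}$. The probability of state $|1\rangle$ is therefore $\phi$. In either state, $x=f_iz/E$ has the density $\frac32\sqrt{1-x}$ on $[0,1]$, with moments
\begin{equation}
\overline{x}=\tfrac25,\qquad\overline{x^2}=\tfrac8{35},\qquad\overline{x^3}=\tfrac{16}{105}.
\end{equation}
Set $c=8\phi\gamma/35$. An atom of energy $E$ scatters photons at the rate $cE^2$, so the photon count per atom, $j$, obeys $\dot j=c\langle E^2\rangle$. Decays to $|2\rangle$ remove energy from this atom at the rate $\frac13\beta\phi\gamma\,\overline{x^3}E^3=\frac29\beta cE^3$.

Next we bound the density. For either state and any $E$, the probability density of the height is $\frac{3}{2z}x\sqrt{1-x}$. Since $x\sqrt{1-x}\le2/(3\sqrt3)$,
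\begin{equation}
n(z)\le\frac{\Sigma}{\sqrt3\,z}.
\end{equation}
The rate of light-assisted collisions per atom is then at most $\phi\gamma\kappa\Sigma f_1\overline{x}\,\varepsilon/\sqrt3=cE_c\varepsilon/2$. The fractional loss rate $\ell$ due to (iv) and (v) satisfies
\begin{equation}
\ell\le c\big(E_c\varepsilon+2b\langle E^2\rangle\big).
\label{loss}
\end{equation}

Lost atoms carry nonnegative energy, so this loss raises $\varepsilon$ at a rate of at most $\ell\varepsilon$. Elastic collisions and background loss leave $\varepsilon$ unchanged. Hence
\begin{align}
\frac{\dot\varepsilon}{c}\le{}&-\Big(\frac{2\beta}9-p\Big)\langle E^3\rangle+2E_r(1+4p)\langle E^2\rangle\nonumber\\
&+E_c\varepsilon^2+2b\,\varepsilon\langle E^2\rangle .
\end{align}
For every distribution on $E\ge0$ we have $\langle E^2\rangle\ge\varepsilon^2$. We also have $\langle E^3\rangle\ge\varepsilon\langle E^2\rangle$, as is seen by averaging $(E-E')(E^2-E'^2)\ge0$ over two independent atoms. These two inequalities give
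\begin{equation}
\dot\varepsilon\le-wc\langle E^2\rangle(\varepsilon-E_*)=-w(\varepsilon-E_*)\,\dot j .
\label{key}
\end{equation}

Whenever $\varepsilon>\hat\varepsilon$, Eq.~(\ref{ramp}) implies $wc\langle E^2\rangle\ge\alpha$, and so $\dot\varepsilon\le-\alpha(\hat\varepsilon-E_*)=d\hat\varepsilon/dt$. Thus $\varepsilon$ never exceeds $\hat\varepsilon$, which proves the time bound.

Until $\varepsilon_f$ is reached, Eq.~(\ref{key}) gives $dj\le-d\varepsilon/[w(\varepsilon-E_*)]$, and hence $j\le\Lambda/w$. Equation~(\ref{loss}) gives $\ell\,dt\le(E_c/\varepsilon+2b)\,dj$, so
\begin{align}
\int\ell\,dt&\le\frac{E_c}{w}\int_{\varepsilon_f}^{\infty}\frac{d\varepsilon}{\varepsilon(\varepsilon-E_*)}+\frac{2b\Lambda}{w}\nonumber\\
&=-\frac{E_c}{wE_*}\ln\Big(1-\frac{E_*}{\varepsilon_f}\Big)+\frac{2b\Lambda}{w}.
\end{align}
Adding the background loss, at most $\Lambda/(\alpha\tau)$, proves Eq.~(\ref{survival}). \hfill$\square$

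The atom number enters only through $\Sigma$, so a larger sample needs only a wider cup.

We now apply the result to the transported cloud of Ref.~\cite{chen}, which has $7\times10^8$ atoms at 200~$\mu$K in a quadrupole trap of 115~G/cm. Taking this as the axial gradient, we find a peak phase-space density of $2.9\times10^{-6}$. The entropy per atom, in units of $k_B$, is $s=11/2-\ln(2.9\times10^{-6})=18.3$.

We assume that this cloud is loaded into a cup with $A=0.2$~cm$^2$, so that $\Sigma=3.5\times10^9$~cm$^{-2}$. Adiabatic loading would give $\varepsilon/k_B\approx160~\mu$K, and we allow $\varepsilon_i/k_B=300~\mu$K. We assume $\tau=100$~s, a typical value at the reported pressure of $5\times10^{-12}$~mbar. We take $\kappa=2\times10^{-14}$~cm$^3$ and $p=0.01$ from the next section.

With $f_1/k_B=725~\mu$K/cm, these values give $w=0.1345$, $E_c/k_B=0.103~\mu$K and $E_*/k_B=6.86~\mu$K. For $\alpha=0.5$~s$^{-1}$ and $\varepsilon_f/k_B=8~\mu$K we have $\Lambda=5.55$. The stage lasts at most 11.1~s, uses at most 42 photons per atom, and leaves
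\begin{equation}
N_f/N_i\ge e^{-0.217-0.263}>0.61 .
\end{equation}

Once the pump is off, the gas thermalizes with $\varepsilon_f=\frac52k_BT$, so $T=3.2~\mu$K. At the floor, each state has the phase-space density
\begin{equation}
\rho_0=(1-\phi)\frac{N_ff_2}{Ak_BT}\lambda_T^3\ge4.28\times10^{-4},
\end{equation}
where $\lambda_T$ is the thermal wavelength. The sum over both states exceeds $8.5\times10^{-4}$, which is more than 150 times the molasses value of Ref.~\cite{chen} and 12 times that of Ref.~\cite{cherfan}. The entropy per atom is $s=7/2-\ln\rho_0\le11.26$.

\section{LOSS AND HEATING ESTIMATES}

This section estimates $\kappa$ and $p$ and lists the practical requirements. It is not part of the proofs.

For $\kappa$ we use the quasistatic approximation for blue-detuned light~\cite{burnett}, neglecting Zeeman and hyperfine splittings against $\Delta$. The D1 dipole operator is $d\,\boldsymbol\sigma/\sqrt3$, with $d^2=3\hbar\Gamma/4k^3$. An $s$-wave pair in states $|1\rangle$ and $|2\rangle$ is excited to a state with both angular momenta up and the excitation shared symmetrically. Its interaction is
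\begin{equation}
V=\frac{d^2}{3r^3}\big[\boldsymbol\sigma_a\!\cdot\!\boldsymbol\sigma_b-3(\boldsymbol\sigma_a\!\cdot\!\hat{\mathbf r})(\boldsymbol\sigma_b\!\cdot\!\hat{\mathbf r})\big].
\end{equation}
The only repulsive eigenvalue is $\hbar\Gamma/(kr)^3$~\cite{movre}. It belongs to the triplet state with zero projection on $\hat{\mathbf r}$, whose angle-averaged weight is $1/3$. Dividing the pair excitation rate by $R=\Gamma\Omega^2/4\Delta^2$, where $\Omega$ is the Rabi frequency, gives
\begin{equation}
\kappa=\frac{\pi\Omega^2}{6R}\int d^3r\,\delta\Big(\Delta-\frac{\Gamma}{k^3r^3}\Big)=\frac{8\pi^2}{9k^3}.
\end{equation}
This equals $1.6\times10^{-14}$~cm$^3$. For two atoms in $|1\rangle$ the squared coupling doubles and the weight halves, and bosonic bunching compensates for the halved number of pairs, so $\kappa$ is the same. The Zeeman splitting gives corrections of order 30\%. The reduced pair probability at the Condon radius of 12~nm, which we ignored, lowers $\kappa$ by roughly half. We adopt $2\times10^{-14}$~cm$^3$.

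Scattered photons are far from any one-photon resonance. They can, however, drive a two-photon transition together with the pump. If such a photon is absorbed and returned to the pump mode, the energy change of the original event is canceled. If it stimulates a second emission, that change is repeated. One event lowers $E$ by at most $E$ and raises it by at most $4\sqrt{E_rE}+4E_r\le E+8E_r$. This gives the form used in (vi), with $p$ the probability of either process.

A scattering channel of rate $R'$ has a frequency-integrated cross section of at most $3\lambda^2R'/4$, where $\lambda=2\pi/k$. We evaluate the resulting vertical optical depths for a thermal cloud at 3.2~$\mu$K, where they are largest. There $R\approx10\,(f_1z/k_BT)^2$~s$^{-1}$ and $\dot j\approx5$~s$^{-1}$. For spin-flip photons, the resonance shifts with height, and the Sobolev depth~\cite{sobolev} is
\begin{equation}
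\frac{3\lambda^2}{4}\,\frac{\hbar}{f_1-f_2}\,\max_z\frac{nR}{3}\approx3\times10^{-4}.
\end{equation}
For Rayleigh photons with momentum transfer $\hbar Q$, Doppler broadening gives
\begin{equation}
\frac{3\lambda^2}{4}\,\frac{4\Sigma\dot j/3}{Q\sqrt{2\pi k_BT/m}}\approx2\times10^{-4}\,\frac kQ .
\end{equation}

A ray with vertical direction cosine $u$ sees at most $1/|u|$ times these depths, however wide the cloud is. Averaging the smaller of this depth and unity over directions gives logarithmic factors of about 10 and 30, respectively. The resulting probability is about $5\times10^{-3}$.

A polarization impurity $\delta$ also pumps atoms out of $|2\rangle$. These atoms are three times as numerous as those in $|1\rangle$ and rise three times as high, so the impurity adds $3^4(2\beta/9)\delta=12\delta$ to $p$. With $\delta=10^{-4}$, the total stays below the adopted $p=0.01$. We have neglected the light shift of $|1\rangle$, which is about 8\% of $f_1z$ at the typical pumping height of the final cloud.

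Ergodicity requires bounces to be more frequent than pumping. An atom in $|1\rangle$ is pumped to $|2\rangle$ about 7 times per second. It bounces about 30 times per second at the start and 170 times per second at the end. Keeping the RF resonance within 10~$\mu$m of the floor requires a field uniform and stable to about 4~mG.

The walls are the most demanding element. A barrier of 0.5~mK, made of light detuned by 5~THz, takes $2\times10^4$~W/cm$^2$. For the initial cloud this means a power of order 100~W, which falls in proportion to the temperature. We have not designed these optics.

\section{TRANSFER TO A BOX}

With the RF on, the gradient is raised slowly until $f_2/f_1=1/30$. This conserves the entropy and leaves only $1/31$ of the atoms in $|1\rangle$, which are discarded. The remaining gas is levitated, enclosed in a flat box~\cite{gaunt} and compressed to $n=6\times10^{12}$~cm$^{-3}$.

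We assume that 85\% of the atoms survive these steps, which allows for 13~s of background loss. This loss raises $s$ to at most 11.43. We use $s_i=11.6$ to leave room for heating. The temperature is then about 106~$\mu$K, so the box must initially be about 1~mK deep.

\begin{table*}
\begin{tabular*}{\textwidth}{@{\extracolsep\fill}llcccc}
\toprule
Sequence & Status & Duration (s) & $N$ & $T$ ($\mu$K) & $s$\\\hline
Transported cloud & measured~\cite{chen} & - & $7\times10^8$ & 200 & 18.3\\
Sisyphus cooling & Proposition 1 & $\le11.1$ & $\ge4.2\times10^8$ & 3.2 & $\le11.3$\\
Transfer & assumed & 13 & $3.6\times10^8$ & 106 & 11.6\\
Evaporation & Proposition 2 & $\lesssim30$ & $\ge2.2\times10^7$ condensed & 0.065 & 0.45\\
\toprule
\end{tabular*}
\caption{The proposed sequence, with atom number $N$, temperature $T$ and entropy per atom $s$ at the end of each stage. Only $N$ and $T$ in the first row are measured.}
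\label{tab}
\end{table*}

\section{EVAPORATIVE COOLING}

We use the standard quasi-equilibrium model of evaporation~\cite{luiten,yamashita}. The gas is ideal and has a Bose distribution $\bar n(E)$ of temperature $T$ and fugacity $\xi$, truncated at the depth $E_t=\eta k_BT$. It may contain a condensate. The elastic cross section is $\sigma=8\pi a^2$. The box is thin compared with the mean free path, here 0.66~mm, so that atoms above $E_t$ escape.

The walls move inward to keep $n$ constant. Inelastic processes remove atoms at a rate $L'\le L$ per atom, and these atoms carry on average at least the mean energy $\varepsilon$. This holds for one-body and three-body loss in a uniform gas whose recombination products escape.

Let $s$ denote the entropy per atom of the untruncated ideal Bose gas with the same $n$ and $\varepsilon$. Its value at half the critical temperature $T_c$ is $s_f=0.454$. Define
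\begin{equation}
y(s)=\ln\frac{\nu_1}{L}-\frac{10}3+\frac s3,\qquad\nu_1=\frac{4\hbar\sigma n^{4/3}}{m}.
\end{equation}

\textbf{Proposition 2.} \textit{Suppose that $N$ atoms start with $s_f\le s\le s_i$, and that $y(s_f)\ge2$. Then there is a ramp of $E_t$ that produces a condensate of $N_0$ atoms with}
\begin{equation}
\frac{N_0}{N}\ge\big(1-2^{-3/2}\big)\left[\frac{y(s_f)^2-2}{y(s_i)^2-2}\right]^{3/2}.
\label{yield}
\end{equation}

\textit{Proof.} Consider collisions $E_1+E_2\to E_3+E_4$ with $E_4>E_t$, so that $E_3$ is the lowest of the four energies. In the ergodic Boltzmann equation~\cite{luiten,yamashita}, their rate per unit $E_4$ is
\begin{equation}
\frac{m\sigma}{\pi^2\hbar^3}\int dE_1\,dE_3\,D(E_3)\,\bar n_1\bar n_2(1+\bar n_3),
\end{equation}
where $D$ is the density of states and the $E_3$ integral includes the condensate. The range of $E_1$ has length $\max(0,2E_t-E_3-E_4)$. From $\bar n(E)\ge\xi e^{-E/k_BT}$ and $\xi e^{-E_3/k_BT}(1+\bar n_3)=\bar n_3$, we obtain
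\begin{equation}
\bar n_1\bar n_2(1+\bar n_3)\ge\xi e^{-E_4/k_BT}\,\bar n_3 .
\end{equation}

Put $u=(E_4-E_t)/k_BT$, $h=\varepsilon/k_BT$ and $\nu(T)=m\sigma(k_BT)^2/\pi^2\hbar^3$. The flux per atom and per unit $u$ is then at least $re^{-u}(\eta-h-u)$, with $r=\nu(T)\xi e^{-\eta}$. Let $X$ be the rate per atom at which atoms leave over the barrier, including those spilled at $E_t$. Let $W$ be the power per atom that they carry in excess of $E_t$. Integration over $u>0$ gives
\begin{equation}
X\ge r(\eta-h-1),\qquad W\ge rk_BT(\eta-h-2).
\label{flux}
\end{equation}
The walls do the work $2\varepsilon/3$ for each atom that leaves. Therefore
\begin{equation}
-\dot\varepsilon\ge\big(E_t-\tfrac53\varepsilon\big)X+W-\tfrac23\varepsilon L' .
\label{balance}
\end{equation}

Now let $\Theta$ and $\xi_\Theta$ be the temperature and fugacity of the untruncated gas with the same $n$ and $\varepsilon$, and put $H=\varepsilon/k_B\Theta$. At fixed $n$ and $T$, truncation moves atoms from above $E_t$ to below it. It thus lowers the energy and cannot lower the fugacity. It follows that $T\ge\Theta$ and $h\le H$.

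For the untruncated gas, $T^2\xi$ increases with $T$: below $T_c$ we have $\xi=1$, and above $T_c$ we have $T^{3/2}\xi\propto\xi/g_{3/2}(\xi)$, which grows as $\xi$ falls. Hence $\nu(T)\xi\ge\nu(\Theta)\xi_\Theta$. Following the usual logarithmic rule~\cite{ketterle}, we choose
\begin{equation}
\eta=\ln\big[\nu(\Theta)\xi_\Theta/L\big],
\end{equation}
which ensures $r\ge L$.

Write $\rho=n\lambda_\Theta^3$, so that $\nu(\Theta)=\nu_1\rho^{-4/3}$. For $\Theta\ge T_c/2$ we have $s+\ln\rho\le5/2$. Above $T_c$, this quantity increases with $\Theta$ toward $5/2$, because the specific heat exceeds $3k_B/2$~\cite{pathria}. Below $T_c$, it equals $1.284\,q+\ln(2.612/q)$ with $q=(\Theta/T_c)^{3/2}$. This is convex in $q$ and takes the values 2.45 and 2.24 at the two ends of the range. Using also $s=\frac53H-\ln\xi_\Theta$, we find
\begin{equation}
\eta-H\ge\eta-\tfrac53H=\ln\frac{\nu(\Theta)}{L}-s\ge y(s)\ge2 .
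\label{ybound}
\end{equation}

Set $Y=\eta-H$ and $G=\eta-\frac53H-2/Y$. Equation~(\ref{flux}) gives $X\ge L(Y-1)$ and $W\ge Lk_BT(Y-2)$. Equation~(\ref{balance}) then yields
\begin{align}
-\frac{\dot\varepsilon}{k_BT}&-G(X+L')\nonumber\\
&\ge\frac{2X}{Y}+L(Y-2)-\Big(Y-\frac2Y\Big)L'\ge0 .
\end{align}
At fixed density, $ds=d\varepsilon/k_B\Theta$. Also $T\ge\Theta$, and $G\ge y-2/y$ by Eq.~(\ref{ybound}). Therefore
\begin{equation}
-\dot s\ge\Big(y-\frac2y\Big)(X+L')=-\Big(y-\frac2y\Big)\frac{\dot N}{N}.
\label{eff}
\end{equation}
Since $ds=3\,dy$, the fraction of atoms left at $s=s_f$ is at least the last factor in Eq.~(\ref{yield}). We then raise the walls. The gas equilibrates at $T_c/2$, where the condensate fraction is $1-2^{-3/2}$. \hfill$\square$

For $^{41}$K in $|2\rangle$ we use $a=60\,a_0$~\cite{falke}, which gives $\nu_1=17.1$~s$^{-1}$. The measured upper bound on the three-body coefficient of a condensate in this state is $4(2)\times10^{-29}$~cm$^6$/s~\cite{kishimoto}. We multiply the central value by six for a thermal gas~\cite{burt} and add $1/\tau$. The total is 0.019~s$^{-1}$, and we take $L=0.02$~s$^{-1}$.

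Then $y(s_i)=7.29$ and $y(s_f)=3.57$, so $N_0/N\ge0.062$. Integrating Eq.~(\ref{eff}) with $X\ge L(y-1)$ bounds the duration by about 30~s. For the whole sequence (Table~\ref{tab}),
\begin{equation}
N_0\ge0.61\times0.85\times0.062\,N_i>0.032\,N_i ,
\end{equation}
which exceeds $2.2\times10^7$ for $N_i=7\times10^8$.

The result depends weakly on the estimated loss parameters. If $\kappa$ were twice as large, doubling $A$ would restore the survival bound and would lower $N_0$ by about 9\%. If $L$ were twice as large, $N_0$ would still exceed $1.3\times10^7$.

\section{CONCLUSION}

We have derived closed-form bounds for a Sisyphus stage and for the evaporation that follows it. The first bound needs no knowledge of the energy distribution or the collision rate, and it is independent of the atom number at fixed column density. It brings at least 61\% of a $^{41}$K sample to 3.2~$\mu$K. This is colder than the best reported molasses~\cite{nguyen}, with 30 times as many atoms in our example. The complete sequence gives at least $2.2\times10^7$ condensed atoms, 18 times the number in Ref.~\cite{chen}.

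The two stages contribute separately to this gain. The Sisyphus stage and the transfer lower $s$ by 6.7 while keeping 52\% of the atoms. Evaporation at the measured efficiency of 2.97~\cite{chen} would keep about 10\% over the same interval, so these steps account for a factor of five. The rest comes from the idealized box evaporation.

These results do not set an experimental record. They rest on ergodic motion, hard walls, and the assumed lifetime, loading and transfer efficiencies, all of which remain to be tested.

\end{document}
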